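\documentclass[a4paper]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\hypersetup{colorlinks=true}

\begin{document}
\title{Symbolic powers of the big diagonal in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that Haiman's equality between the powers and the symbolic powers of the ideal of the big diagonal in $(\mathbb{C}^{2})^{n}$ fails in $(\mathbb{C}^{r})^{n}$ for every $r\geq 6$ and all large $n$, even up to integral closure.
 This answers a question of Haiman in the negative.
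 The proof uses a local lemma for subspaces of tensor products.
 It determines the Waldschmidt constant of the big diagonal, for large $n$, up to a factor which tends to $2$ as $r$ grows.
 For $r\geq 6$ and large $n$, it follows that the Hilbert scheme of $n$ points in $\mathbb{P}^{r}$ carries divisors of smaller slope than any vector bundle satisfying interpolation.
 Moreover, its principal component has more than one boundary divisor.
\end{abstract}

\maketitle

\section{Introduction}
 The ideal of the big diagonal governs much of the geometry of Hilbert schemes of points.
 Write $\mathfrak{p}_{ij}$ for the ideal of the subspace $\{x_{i}=x_{j}\}\subseteq(\mathbb{C}^{r})^{n}$.
 The ideal of the big diagonal and its symbolic powers are
 \[
  I=\bigcap_{i<j}\mathfrak{p}_{ij},\qquad I^{(m)}=\bigcap_{i<j}\mathfrak{p}_{ij}^{m}.
 \]
 The alternating polynomials generate an ideal $J\subseteq I$.
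 In his proof of the $n!$ conjecture, Haiman showed that for $r=2$
 \begin{equation}
  \label{equation:haiman}
  J^{m}=I^{m}=I^{(m)}\qquad\text{for all } m \text{ and } n
 \end{equation}
 \cite[Corollary 3.8.3]{Hai01}.
 He also raised the question of extending this to arbitrary $r$, see \cite[Section 5.2]{Hai01} and \cite{Hai04}.

 We prove that no such extension exists.

 \begin{maintheorem}[Theorem \ref{theorem:counterexample}]
  \label{mainCounterexample}
  Assume $r\geq 6$ and $n\geq 54264$.
  Then there exists $m$ such that $I^{(m)}$ is not contained in the integral closure of $I^{m}$.
  In particular, $I^{(m)}$ equals neither $I^{m}$ nor $J^{m}$.
  If $r\geq 16$ and $n\gg 0$ then we may take $m=3$.
 \end{maintheorem}

 The cases $r=3,4,5$ are not decided by our method.

 Theorem \ref{mainCounterexample} comes from an estimate for the degree of a polynomial with prescribed multiplicity along the diagonals.
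 Write $\alpha(\mathfrak{a})$ for the least degree of a nonzero element of a homogeneous ideal $\mathfrak{a}$, and $\widehat{\alpha}(I)=\inf_{m}\alpha(I^{(m)})/m$ for the Waldschmidt constant.
 Write $\sigma(r,n)$ for the infimum of $k/m$ over all hypersurfaces of multidegree $(k,\ldots,k)$ in $(\mathbb{P}^{r})^{n}$ with multiplicity at least $m$ along every diagonal.

 \begin{maintheorem}[Theorem \ref{theorem:bounds}]
  \label{mainBounds}
  For all $r\geq 1$ and $n\geq 2$,
  \[
   \lfloor(n-1)^{1/r}\rfloor\leq\sigma(r,n)\leq 2(4n)^{1/r}
   \qquad\text{and}\qquad
   \sum_{j=1}^{n-1}\lfloor j^{1/r}\rfloor\leq\widehat{\alpha}(I)\leq\frac{rn}{r+1}\cdot 2(4n)^{1/r}.
  \]
 \end{maintheorem}

 In both cases the ratio of the two bounds tends to $2\cdot 4^{1/r}$ as $n\to\infty$.
 Vandermonde determinants give the upper bounds with $(r!\,n)^{1/r}$ in place of $2(4n)^{1/r}$, and this is asymptotically correct for $r\leq 2$.
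 For large $r$, Theorem \ref{mainBounds} improves on it by a factor of about $r/(2e)$.
 We do not determine the exact constant.
 However, lowering the factor $2$ in the bound for $\sigma(r,n)$ in high dimensions would improve Minkowski's lower bound for the density of sphere packings exponentially, see Section \ref{subsection:packings}.

 Theorem \ref{mainBounds} also applies to effective cones.
 Let $Y$ be the normalization of the principal component of $\operatorname{Hilb}^{n}(\mathbb{P}^{r})$, and let $Y^{\circ}\subseteq Y$ be the smooth open locus of subschemes supported on at least $n-1$ points.
 Write $kH-\delta$ for the determinant of the tautological bundle $\mathcal{O}(k)^{[n]}$.
 For $m>0$ we call $k/m$ the \emph{slope} of $kH-m\delta$.
 When $r=2$, the least slope of an effective class is the least slope of a vector bundle satisfying interpolation for $n$ general points~\cite{Hui16}.
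 This description breaks down in high dimension.

 \begin{maintheorem}[Theorem \ref{theorem:hilbert}]
  \label{mainHilbert}
  Assume $r\geq 2$ and $n\geq 2$.
  \begin{enumerate}
   \item
    If $n=\binom{s+r}{r}$ then the effective classes on $Y$ in the span of $H$ and $\delta$ generate the cone spanned by $\delta$ and $sH-\delta$.
    For every $n$, the infimum of their slopes lies between $(r!\,n)^{1/r}-r-1$ and $(r!\,n)^{1/r}$.
    The lower bound also holds for the slope of every vector bundle satisfying interpolation.
   \item
    The infimum of the slopes of effective classes on $Y^{\circ}$ is $\sigma(r,n)$.
   \item
    If $r\geq 6$ and $n\gg 0$ then the second infimum is smaller than the first, and $Y\setminus Y^{\circ}$ contains a divisor.
  \end{enumerate}
 \end{maintheorem}

\subsection*{Relation to other work}
 Haiman also conjectured that the principal component is Cohen--Macaulay in every dimension.
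 This was disproved by Lee~\cite{Lee10}.
 Ekedahl--Skjelnes~\cite{ES14} describe the principal component in every dimension as a blow-up along products of alternating polynomials.
 For the effective cone of $\operatorname{Hilb}^{n}(\mathbb{P}^{2})$ and its relation to Bridgeland stability, see \cite{ABCH13,Hui16}.

 Detecting noncontainment by comparing $\alpha(I)$ with $\widehat{\alpha}(I)$ is the method of Bocci--Harbourne~\cite{BH10}.
 Lemma \ref{lemma:localLemma} is not new.
 It is a case of the quantum Lov\'asz local lemma of Ambainis--Kempe--Sattath~\cite{AKS12}, with the constant coming from the version of Shearer's bound~\cite{She85} proved in \cite{SMLM16}.
 We include the short proof.
 Our contribution is to apply it to linear systems of high multiplicity, where the relevant relative codimension no longer contains the factor $r!$.

\subsection*{Notation}
 We work over $\mathbb{C}$ and fix integers $r\geq 1$ and $n\geq 2$.
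 We write $h_{j}=\binom{j+r}{r}$ for the dimension of the space of forms of degree $j$ on $\mathbb{P}^{r}$.

 The coordinate ring of $(\mathbb{C}^{r})^{n}$ is $R=\mathbb{C}[x_{1},\ldots,x_{n}]$, where $x_{i}=(x_{i,1},\ldots,x_{i,r})$.
 When $r$ and $n$ vary, we write $R_{r,n}$ and $I_{r,n}$.
 For $\beta\in\mathbb{Z}_{\geq 0}^{r}$, $|\beta|$ is the sum of the entries and $\|\beta\|$ is the Euclidean norm.
 For $f\in R$, $\operatorname{ord}(f)$ is the order of vanishing at the origin.
 We identify $\mathbb{C}^{r}$ with the chart of $\mathbb{P}^{r}$ where the zeroth coordinate equals $1$.

\section{Preliminaries}

\subsection{The diagonal ideal}
 \begin{definition}
  Let $a(r,n)$ be the minimum of $\sum_{\beta\in D}|\beta|$ over all $n$-element subsets $D\subseteq\mathbb{Z}_{\geq 0}^{r}$.
  We set
  \[
   \tau(r,n)=\frac{r+1}{rn}\,a(r,n).
  \]
 \end{definition}

 To each such $D$ we attach the Vandermonde determinant $\Delta_{D}=\det(x_{i}^{\beta})_{1\leq i\leq n,\,\beta\in D}$.
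 It is a nonzero element of $J$ of degree $\sum_{\beta\in D}|\beta|$.

 \begin{lemma}
  \label{lemma:initialDegree}
  The following statements hold.
  \begin{enumerate}
   \item
    $\alpha(I)=\alpha(J)=a(r,n)$.
   \item
    If $f$ is integral over $I^{m}$ then $\operatorname{ord}(f)\geq m\,a(r,n)$.
   \item
    If $n=h_{s}$ then $\tau(r,n)=s$.
    If $h_{s}\leq n\leq h_{s+1}$ then
    \[
     (r!\,n)^{1/r}-r-1\leq s\leq\tau(r,n)\leq s+1\leq(r!\,n)^{1/r}.
    \]
  \end{enumerate}
 \end{lemma}
 \begin{proof}
  Let $f\in I$ be nonzero.
  Among the monomials $x_{1}^{\beta_{1}}\cdots x_{n}^{\beta_{n}}$ occurring in $f$, choose one maximizing $\sum_{i}\|\beta_{i}\|^{2}$.
  Suppose $\beta_{i}=\beta_{j}$ for some $i<j$.
  After substituting $x_{j}=x_{i}$, this monomial can only cancel against monomials in which $(\beta_{i},\beta_{j})$ is replaced by $(\beta_{i}+v,\beta_{i}-v)$ with $v\neq 0$.
  This replacement increases $\sum_{i}\|\beta_{i}\|^{2}$ by $2\|v\|^{2}$, so no such monomial occurs in $f$.
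  Hence $f\notin\mathfrak{p}_{ij}$, a contradiction.
  Therefore, the $\beta_{i}$ are distinct and $\deg f\geq a(r,n)$.
  Since $\Delta_{D}\in J\subseteq I$, this proves (1).

  Assertion (2) follows from (1), because $I$ is homogeneous and $\operatorname{ord}$ is a valuation.

  The monomials of degree at most $s$ in $r$ variables correspond to the monomials of degree $s$ in $r+1$ variables.
  By symmetry, their average degree is $rs/(r+1)$, and so $\tau(r,h_{s})=s$.
  The average $a(r,n)/n$ is nondecreasing in $n$, which gives $s\leq\tau(r,n)\leq s+1$.
  The outer inequalities follow from $(s+1)^{r}\leq r!\,h_{s}$ and $r!\,h_{s+1}\leq(s+1+r)^{r}$.
 \end{proof}

\subsection{Forms vanishing along the diagonals}
 \begin{definition}
  For integers $k\geq 0$ and $m\geq 1$, let
  \[
   \mathcal{L}_{n}(k,m)\subseteq H^{0}\left((\mathbb{P}^{r})^{n},\mathcal{O}(k,\ldots,k)\right)
  \]
  be the subspace of sections vanishing to order at least $m$ along each diagonal $\{x_{i}=x_{j}\}$.
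  The \emph{diagonal threshold} is
  \[
   \sigma(r,n)=\inf\{k/m:\mathcal{L}_{n}(k,m)\neq 0\}.
  \]
 \end{definition}

 Restriction to $(\mathbb{C}^{r})^{n}$ embeds $\mathcal{L}_{n}(k,m)$ in $I^{(m)}$.
 The space $\mathcal{L}_{n}(k,m)$ is stable under the simultaneous action of $\operatorname{GL}_{r+1}$ on the $n$ factors.
 This symmetry produces elements of small total degree.

 \begin{lemma}
  \label{lemma:weights}
  Every nonzero $\operatorname{GL}_{r+1}$-stable subspace of $H^{0}((\mathbb{P}^{r})^{n},\mathcal{O}(k,\ldots,k))$ contains a section whose restriction to $(\mathbb{C}^{r})^{n}$ is a nonzero homogeneous polynomial of degree at most $rnk/(r+1)$.
 \end{lemma}
 \begin{proof}
  Choose a weight vector for the diagonal torus, of weight $(w_{0},\ldots,w_{r})$.
  Here, $w_{l}$ is the total degree in the $l$th coordinates of the $n$ points, so $\sum_{l}w_{l}=nk$.
  After applying a permutation matrix, we may assume $w_{0}\geq nk/(r+1)$.
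  The restriction is homogeneous of degree $nk-w_{0}$.
 \end{proof}

\subsection{A local lemma}
 Let $A$ be a nonzero finite-dimensional vector space and let $Q\subseteq A\otimes A$ be a subspace.
 For $1\leq i<j\leq l$, write $Q_{ij}\subseteq A^{\otimes l}$ for the tensor product of $Q$, placed in positions $(i,j)$, with $A$ in every other position.
 Set
 \[
  U_{l}=\bigcap_{i<j}Q_{ij}\subseteq A^{\otimes l},
 \]
 with $U_{0}=\mathbb{C}$ and $U_{1}=A$.

 Suppose $Q$ has relative codimension $p$.
 Adding codimensions shows $U_{n}\neq 0$ when $\binom{n}{2}p<1$.
 The local lemma replaces this with a condition that is linear in $n$.

 \begin{lemma}[cf. \cite{AKS12,SMLM16}]
  \label{lemma:localLemma}
  Assume $Q$ has codimension at most $p(\dim A)^{2}$.
  If $4(n-1)p\leq 1$ then
  \[
   \dim U_{n}\geq 2^{1-n}(\dim A)^{n}>0.
  \]
 \end{lemma}
 \begin{proof}
  Write $u_{l}=\dim U_{l}/(\dim A)^{l}$ and fix $2\leq l\leq n$.
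  For each $j<l$, forgetting the conditions that involve position $j$ gives an inclusion $U_{l-1}\subseteq U_{l-2}\otimes A$, where the last factor sits in position $j$.
  Reducing positions $(j,l)$ modulo $Q$ therefore defines a map
  \[
   U_{l-1}\otimes A\to U_{l-2}\otimes\left((A\otimes A)/Q\right)
  \]
  with kernel $(U_{l-1}\otimes A)\cap Q_{jl}$.
  The intersection of these $l-1$ kernels is $U_{l}$.
  Thus
  \[
   u_{l}\geq u_{l-1}-(l-1)p\,u_{l-2}\geq u_{l-1}-\tfrac{1}{4}u_{l-2}.
  \]
  If $u_{l-1}\geq\tfrac{1}{2}u_{l-2}$ then this gives $u_{l}\geq\tfrac{1}{2}u_{l-1}$.
  Since $u_{0}=u_{1}=1$, the claim follows by induction.
 \end{proof}

\section{Bounds for the diagonal threshold}
 This section contains the proof of Theorem \ref{mainBounds}.

\subsection{The upper bound}
 We first count the conditions imposed by a single diagonal.

 \begin{lemma}
  \label{lemma:twoPoints}
  If $k\geq m\geq 1$ then $\mathcal{L}_{2}(k,m)$ has codimension at most $h_{m-1}h_{2k-m+1}$ in $H^{0}(\mathbb{P}^{r}\times\mathbb{P}^{r},\mathcal{O}(k,k))$.
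 \end{lemma}
 \begin{proof}
  Let $f(x,y)$ be a form of bidegree $(k,k)$ on $\mathbb{C}^{r+1}\times\mathbb{C}^{r+1}$.
  It has $h_{m-1}$ partial derivatives of order $m-1$ with respect to $y$.
  Setting $y=x$ turns each of them into a form of degree $2k-m+1$.
  Requiring all these forms to vanish imposes at most $h_{m-1}h_{2k-m+1}$ linear conditions on $f$.

  Assume these conditions hold.
  By Euler's identity in $y$, all derivatives with respect to $y$ of lower order also vanish at $y=x$.
  In each affine chart, Taylor expansion in $y-x$ then shows that $f$ lies in the $m$th power of the ideal of the diagonal.
 \end{proof}

 \begin{proposition}
  \label{proposition:existence}
  The following statements hold.
  \begin{enumerate}
   \item
    If $k\geq m\geq 1$ and $4(n-1)h_{m-1}h_{2k-m+1}\leq h_{k}^{2}$ then $\mathcal{L}_{n}(k,m)\neq 0$.
   \item
    If $t>1$ is a real number with $4(n-1)(2t-1)^{r}<t^{2r}$ then $\sigma(r,n)<t$.
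  \end{enumerate}
 \end{proposition}
 \begin{proof}
  Take $A=H^{0}(\mathbb{P}^{r},\mathcal{O}(k))$ and $Q=\mathcal{L}_{2}(k,m)$.
  By the K\"unneth formula, $Q_{ij}$ is the space of sections vanishing to order at least $m$ along $\{x_{i}=x_{j}\}$.
  Hence $U_{n}=\mathcal{L}_{n}(k,m)$, and (1) follows from Lemmas \ref{lemma:localLemma} and \ref{lemma:twoPoints}.

  For (2), choose a rational number $t^{\prime}\in(1,t)$ satisfying the same strict inequality.
  Set $k=t^{\prime}m$, where $m$ ranges over the multiples of the denominator of $t^{\prime}$.
  Since $h_{j}\sim j^{r}/r!$,
  \[
   \lim_{m\to\infty}\frac{h_{m-1}h_{2k-m+1}}{h_{k}^{2}}=\frac{(2t^{\prime}-1)^{r}}{(t^{\prime})^{2r}}<\frac{1}{4(n-1)}.
  \]
  Therefore, (1) applies for $m\gg 0$ and $\sigma(r,n)\leq t^{\prime}$.
 \end{proof}

 The same count works on any polarized variety.
 We record this, although it is not needed below.

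 \begin{corollary}
  Let $X$ be a smooth projective variety of dimension $r$ and let $L$ be a very ample line bundle.
  Choose an integer $c\geq 0$ such that $T_{X}\otimes L^{\otimes c}$ is globally generated.
  For every rational number
  \[
   t>2\left(\frac{4n}{L^{r}}\right)^{1/r}+\frac{c}{2}
  \]
  and all sufficiently large and divisible $m$, some nonzero section of $(L^{\otimes tm})^{\boxtimes n}$ vanishes to order at least $m$ along every diagonal of $X^{n}$.
 \end{corollary}
 \begin{proof}
  Set $k=tm$.
  By dualizing $r$ general sections of $T_{X}\otimes L^{\otimes c}$, we obtain an injection $\Omega_{X}\to(L^{\otimes c})^{\oplus r}$.
  Hence vanishing to order $m$ along the diagonal of $X\times X$ imposes at most
  \[
   \sum_{b<m}h^{0}(\operatorname{Sym}^{b}\Omega_{X}\otimes L^{\otimes 2k})\leq h_{m-1}\,h^{0}(L^{\otimes(2k+cm)})
  \]
  conditions.
  Divided by $h^{0}(L^{\otimes k})^{2}$, the right side tends to $(2t+c)^{r}/(t^{2r}L^{r})$.
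  Writing $y=(4n/L^{r})^{1/r}$, we have $t(t-2y)>cy$, so this limit is less than $1/(4n)$.
  The claim follows from Lemma \ref{lemma:localLemma}.
 \end{proof}

\subsection{The lower bound}
 We use the Schwartz--Zippel lemma with multiplicities~\cite{DKSS13}.
 It states that the multiplicities of a nonzero polynomial of degree $k$ at the points of the grid $\{1,\ldots,s\}^{r}$ sum to at most $ks^{r-1}$.

 \begin{lemma}
  \label{lemma:oneVariable}
  Every nonzero $f\in I^{(m)}$ has degree at least $m\lfloor(n-1)^{1/r}\rfloor$ in $x_{n}$.
 \end{lemma}
 \begin{proof}
  Let $k$ be the degree of $f$ in $x_{n}$ and set $s=\lfloor(n-1)^{1/r}\rfloor$.
  For general $p_{1},\ldots,p_{n-1}\in\mathbb{C}^{r}$, the polynomial $f(p_{1},\ldots,p_{n-1},x_{n})$ is nonzero and has multiplicity at least $m$ at $p_{1},\ldots,p_{s^{r}}$.
  The existence of a nonzero polynomial of degree at most $k$ with these multiplicities is a closed condition on $(p_{1},\ldots,p_{s^{r}})$.
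  Therefore, such a polynomial also exists for the grid $\{1,\ldots,s\}^{r}$.
  This gives $ms^{r}\leq ks^{r-1}$, as desired.
 \end{proof}

 \begin{theorem}
  \label{theorem:bounds}
  For all $r\geq 1$ and $n\geq 2$,
  \[
   \lfloor(n-1)^{1/r}\rfloor\leq\sigma(r,n)\leq 2(4n)^{1/r}
   \qquad\text{and}\qquad
   \sum_{j=1}^{n-1}\lfloor j^{1/r}\rfloor\leq\widehat{\alpha}(I)\leq\frac{rn}{r+1}\,\sigma(r,n).
  \]
 \end{theorem}
 \begin{proof}
  For $t=2(4n)^{1/r}$ we have $(2t-1)^{r}/t^{2r}<(2/t)^{r}=1/(4n)$.
  Thus, Proposition \ref{proposition:existence}(2) gives the upper bound for $\sigma(r,n)$.
  The lower bound follows from Lemma \ref{lemma:oneVariable}.

  The upper bound for $\widehat{\alpha}(I)$ follows by applying Lemma \ref{lemma:weights} to $\mathcal{L}_{n}(k,m)$.

  For the last bound, let $f\in I_{r,n}^{(m)}$ be nonzero and write $f=\sum_{\beta}f_{\beta}x_{n}^{\beta}$ with $f_{\beta}\in R_{r,n-1}$.
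  For $i<j<n$, the generators of $\mathfrak{p}_{ij}$ do not involve $x_{n}$.
  Hence every $f_{\beta}$ lies in $I_{r,n-1}^{(m)}$, which we take to be the unit ideal when $n=2$.
  By Lemma \ref{lemma:oneVariable}, $f_{\beta}\neq 0$ for some $\beta$ with $|\beta|\geq m\lfloor(n-1)^{1/r}\rfloor$.
  It follows that
  \[
   \alpha(I_{r,n}^{(m)})\geq\alpha(I_{r,n-1}^{(m)})+m\lfloor(n-1)^{1/r}\rfloor,
  \]
  and we conclude by induction on $n$.
 \end{proof}

\subsection{Comparison with sphere packings}
 \label{subsection:packings}
 A form with high multiplicity along the diagonals attains its maximum at a well separated configuration.

 \begin{proposition}
  \label{proposition:packing}
  If $\mathcal{L}_{n}(k,m)\neq 0$ then there exist unit vectors $p_{1},\ldots,p_{n}\in\mathbb{C}^{r+1}$ such that
  \[
   |\langle p_{i},p_{j}\rangle|\leq 1-\frac{m}{k}\qquad\text{for all } i\neq j.
  \]
 \end{proposition}
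 \begin{proof}
  View a nonzero $f\in\mathcal{L}_{n}(k,m)$ as a polynomial on $(\mathbb{C}^{r+1})^{n}$.
  Choose unit vectors $p_{1},\ldots,p_{n}$ at which $|f|$ attains its maximum $M$ among tuples of unit vectors.
  It suffices to treat $(i,j)=(1,2)$.
  After multiplying $p_{2}$ by a complex number of modulus one, we may assume $c=\langle p_{1},p_{2}\rangle\geq 0$.
  Then $u=\tfrac{1}{2}(p_{1}+p_{2})$ and $v=\tfrac{1}{2}(p_{1}-p_{2})$ are orthogonal, with $\|u\|^{2}=\tfrac{1}{2}(1+c)$ and $\|v\|^{2}=\tfrac{1}{2}(1-c)$.

  Consider the polynomial $P(z)=f(u+zv,u-zv,p_{3},\ldots,p_{n})$.
  By homogeneity,
  \[
   |P(z)|\leq M\left(\|u\|^{2}+|z|^{2}\|v\|^{2}\right)^{k},
  \]
  with equality at $z=1$.
  Therefore, the derivative of $\log|P|$ along the real axis at $z=1$ equals $k(1-c)$.
  On the other hand, $z^{m}$ divides $P$ and $|P|\leq M$ on the unit circle.
  By the maximum principle, $|P(z)|\leq Mz^{m}$ for $0\leq z\leq 1$.
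  Thus, the same derivative is at least $m$.
 \end{proof}

 Set $\cos\theta=1-m/k$.
 The open Fubini--Study balls of radius $\theta/2$ about the points $[p_{i}]$ are disjoint.
 Each occupies the fraction $\sin^{2r}(\theta/2)=(m/2k)^{r}$ of $\mathbb{P}^{r}$.
 As the radius tends to zero, the largest density of such a packing tends to the sphere packing density $\rho_{2r}$ of $\mathbb{R}^{2r}$.
 Hence
 \[
  \liminf_{n\to\infty}\frac{\sigma(r,n)}{n^{1/r}}\geq\frac{1}{2}\rho_{2r}^{-1/r}.
 \]
 Minkowski's bound gives $\rho_{2r}\geq 4^{-r}$.
 If the left side were at most $2-\epsilon$ for all large $r$ then we would have $\rho_{2r}\geq(4-2\epsilon)^{-r}$.

\section{Powers and symbolic powers}
 We now compare the diagonal threshold with $\tau(r,n)$.
 A single inequality between them gives counterexamples for all larger $r$ and $n$.

 \begin{lemma}
  \label{lemma:propagation}
  Suppose $\mathcal{L}_{n_{0}}(k,m)\neq 0$ on $(\mathbb{P}^{r_{0}})^{n_{0}}$, where $k/m<\tau(r_{0},n_{0})$.
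  Then, for all $r\geq r_{0}$ and $n\geq n_{0}$, $I_{r,n}^{(m)}$ is not contained in the integral closure of $I_{r,n}^{m}$.
 \end{lemma}
 \begin{proof}
  By Lemma \ref{lemma:weights}, there exists a nonzero homogeneous $f\in I_{r_{0},n_{0}}^{(m)}$ with
  \[
   \deg f\leq\frac{r_{0}n_{0}k}{r_{0}+1}<m\,a(r_{0},n_{0}).
  \]
  View $R_{r_{0},n_{0}}$ as a subring of $R_{r,n}$ and set
  \[
   g=f\prod_{j>n_{0}}\prod_{i<j}(x_{i,1}-x_{j,1})^{m}\in I_{r,n}^{(m)}.
  \]
  Let $\varphi:R_{r,n}\to R_{r_{0},n_{0}}$ be the retraction sending $x_{j}$ to $(j,0,\ldots,0)$ for $j>n_{0}$, and sending $x_{i,l}$ to $0$ for $l>r_{0}$.
  Then $\varphi(I_{r,n})\subseteq I_{r_{0},n_{0}}$.
  Moreover, $\varphi(g)$ is the product of $f$ with a polynomial that does not vanish at the origin.
  Thus $\operatorname{ord}(\varphi(g))<m\,a(r_{0},n_{0})$.
  By Lemma \ref{lemma:initialDegree}(2), $\varphi(g)$ is not integral over $I_{r_{0},n_{0}}^{m}$.
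  Therefore, $g$ is not integral over $I_{r,n}^{m}$.
 \end{proof}

 \begin{theorem}
  \label{theorem:counterexample}
  Assume $r\geq 6$ and $n\geq 54264$.
  Then there exists $m$ such that $I^{(m)}$ is not contained in the integral closure of $I^{m}$.
  If $r\geq 16$ and $n\gg 0$ then we may take $m=3$.
 \end{theorem}
 \begin{proof}
  Take $r_{0}=6$ and $n_{0}=\binom{21}{6}=54264$.
  By Lemma \ref{lemma:initialDegree}(3), $\tau(6,n_{0})=15$.
  We compute
  \[
   4n_{0}\cdot 29^{6}=129109970762976<129746337890625=15^{12}.
  \]
  Hence, Proposition \ref{proposition:existence}(2) with $t=15$ gives $\sigma(6,n_{0})<15$.
  The first claim now follows from Lemma \ref{lemma:propagation}.

  For the second claim, work in dimension $r_{0}=16$ with $m=3$, so that $4h_{2}=612$.
  For $k\gg 0$, set
  \[
   n_{0}=\left\lfloor\frac{h_{k}^{2}}{612\,h_{2k-2}}\right\rfloor+1\sim\frac{k^{16}}{612\cdot 2^{16}\cdot 16!}.
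  \]
  By Proposition \ref{proposition:existence}(1), $\mathcal{L}_{n_{0}}(k,3)\neq 0$.
  By Lemma \ref{lemma:initialDegree}(3),
  \[
   \tau(16,n_{0})\sim\frac{k}{2\cdot 612^{1/16}}.
  \]
  Since $612\cdot 2^{16}=40108032<43046721=3^{16}$, we have $k/3<\tau(16,n_{0})$ for $k\gg 0$.
  Lemma \ref{lemma:propagation} applies again.
 \end{proof}

 The failure of \eqref{equation:haiman} grows linearly with the dimension.
 Since $I$ is a radical ideal of pure codimension $r$, \cite{ELS01} gives $I^{(rl)}\subseteq I^{l}$ for all $l$.
 Recall that the \emph{resurgence} of $I$ is the supremum of $m/l$ over all pairs with $I^{(m)}\not\subseteq I^{l}$.
 It is therefore at most $r$, and it is at least $\alpha(I)/\widehat{\alpha}(I)$ by \cite{BH10}.

 \begin{corollary}
  For fixed $r$, the lower limit as $n\to\infty$ of the resurgence of $I_{r,n}$ is at least
  \[
   \frac{1}{2}\left(\frac{r!}{4}\right)^{1/r}.
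  \]
  This bound is asymptotic to $r/(2e)$ as $r\to\infty$.
 \end{corollary}
 \begin{proof}
  By Lemma \ref{lemma:initialDegree} and Theorem \ref{theorem:bounds},
  \[
   \frac{\alpha(I)}{\widehat{\alpha}(I)}\geq\frac{\tau(r,n)}{\sigma(r,n)}\geq\frac{(r!\,n)^{1/r}-r-1}{2(4n)^{1/r}}.\qedhere
  \]
 \end{proof}

\section{Application to Hilbert schemes of points}
 In this section we assume $r\geq 2$.
 We show that $\sigma(r,n)$ and $\tau(r,n)$ control effective divisors on $Y^{\circ}$ and on $Y$ respectively.

 The principal component of $\operatorname{Hilb}^{n}(\mathbb{P}^{r})$ is the closure of the locus of reduced subschemes.
 The Hilbert scheme is smooth at every subscheme supported on at least $n-1$ points, so we may regard $Y^{\circ}$ as an open subset of the normalization $Y$.

 For a vector bundle $E$ on $\mathbb{P}^{r}$, let $E^{[n]}$ be the bundle on $Y$ with fiber $H^{0}(E|_{Z})$ at $Z$.
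 Let $H$ be the norm of $\mathcal{O}(1)$ along the universal family and set $\delta=-\det\mathcal{O}^{[n]}$.
 Then
 \[
  \det E^{[n]}=c_{1}(E)H-\operatorname{rk}(E)\delta.
 \]

 \begin{definition}
  A nonzero vector bundle $E$ on $\mathbb{P}^{r}$ \emph{satisfies interpolation} if there exists a subspace $W\subseteq H^{0}(E)$ such that $W\to H^{0}(E|_{Z})$ is an isomorphism for a general set $Z$ of $n$ points.
 \end{definition}

 In this case, the determinant of $W\otimes\mathcal{O}_{Y}\to E^{[n]}$ is a nonzero section of a class of slope $c_{1}(E)/\operatorname{rk}(E)$.

 Over the space of $n$ distinct ordered points, evaluation trivializes $\mathcal{O}^{[n]}$ and identifies $H$ with $\mathcal{O}(1,\ldots,1)$.
 The complement of this space in $(\mathbb{P}^{r})^{n}$ has codimension $r\geq 2$.
 Therefore, a section $\psi$ of $kH-m\delta$ on $Y^{\circ}$ or on $Y$ determines a section
 \[
  f_{\psi}\in H^{0}\left((\mathbb{P}^{r})^{n},\mathcal{O}(k,\ldots,k)\right).
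 \]
 The map $\psi\mapsto f_{\psi}$ is injective and $\operatorname{GL}_{r+1}$-equivariant.

\subsection{Sections on the open locus}
 \begin{lemma}
  \label{lemma:openLocus}
  The infimum of the slopes of the classes $kH-m\delta$, $m>0$, having a nonzero section on $Y^{\circ}$ is $\sigma(r,n)$.
 \end{lemma}
 \begin{proof}
  Let $P^{\circ}\subseteq(\mathbb{P}^{r})^{n}$ be the open set of tuples with at most one coincident pair.
  The diagonals are smooth and pairwise disjoint in $P^{\circ}$.
  Let $B$ be the blow-up of $P^{\circ}$ along their union, with exceptional divisor $F$.
  The natural map $q:B\to Y^{\circ}$ is the quotient by the symmetric group $S_{n}$.

  Consider the evaluation map $q^{*}\mathcal{O}^{[n]}\to\mathcal{O}_{B}^{\oplus n}$.
  It is an isomorphism away from $F$.
  Near a point of $F$ lying over $\{x_{i}=x_{j}\}$, choose a local function $u$ on $\mathbb{P}^{r}$ such that $1,u$ is a basis of the corresponding double point.
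  The determinant of the evaluation map is a unit times $u(x_{j})-u(x_{i})$, which is a local equation for $F$.
  Hence $q^{*}\delta=F$, with the action of $S_{n}$ twisted by the sign character.

  It follows that $\psi\mapsto f_{\psi}$ identifies $H^{0}(Y^{\circ},kH-m\delta)$ with the subspace of $\mathcal{L}_{n}(k,m)$ on which $S_{n}$ acts by the $m$th power of the sign character.
  In particular, the infimum is at least $\sigma(r,n)$.
  Conversely, let $f\in\mathcal{L}_{n}(k,m)$ be nonzero.
  The product of its $n!$ translates under $S_{n}$ is a nonzero symmetric element of $\mathcal{L}_{n}(n!\,k,n!\,m)$.
  Since $n!\,m$ is even, it gives a section of a class of slope $k/m$.
 \end{proof}

\subsection{Sections on the principal component}
 \begin{lemma}
  \label{lemma:principalComponent}
  If $m>0$ and $kH-m\delta$ has a nonzero section on $Y$ then $k/m\geq\tau(r,n)$.
 \end{lemma}
 \begin{proof}
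  By Lemma \ref{lemma:weights}, we may choose a section $\psi$ such that $f_{\psi}$ restricts to a nonzero homogeneous polynomial $f\in R$ of degree $e\leq rnk/(r+1)$.
  Choose an $n$-element set $D\subseteq\mathbb{Z}_{\geq 0}^{r}$ attaining $a(r,n)$, and choose $p\in(\mathbb{C}^{r})^{n}$ with $f(p)\Delta_{D}(p)\neq 0$.
  For $t\neq 0$, set $Z_{t}=\{tp_{1},\ldots,tp_{n}\}$.
  Since $Y$ is proper, $t\mapsto Z_{t}$ extends to a morphism $\gamma:\mathbb{A}^{1}\to Y$.
  The limit $Z_{0}$ is supported at the origin of $\mathbb{C}^{r}$.

  We claim that the monomials $x^{\beta}$, $\beta\in D$, form a basis of $\mathcal{O}_{Z_{0}}$.
  They form a basis of $\mathcal{O}_{Z_{1}}$ because $\Delta_{D}(p)\neq 0$.
  Thus, for each $\beta^{\prime}\notin D$ there exist constants $c_{\beta}$ such that
  \[
   x^{\beta^{\prime}}-\sum_{\beta\in D}c_{\beta}\,t^{|\beta^{\prime}|-|\beta|}x^{\beta}
  \]
  vanishes on $Z_{t}$ for every $t\neq 0$.
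  By minimality of $D$, all powers of $t$ appearing here are nonnegative.
  By flatness, the same relation holds on $Z_{0}$.
  Hence the $n$ monomials span $\mathcal{O}_{Z_{0}}$, which proves the claim.

  Therefore, $\bigwedge_{\beta\in D}x^{\beta}$ trivializes $\gamma^{*}(-\delta)$, while the zeroth homogeneous coordinate trivializes $\gamma^{*}H$.
  In these trivializations, $\gamma^{*}\psi$ is the function
  \[
   \frac{f(tp)}{\Delta_{D}(tp)^{m}}=t^{e-m\,a(r,n)}\frac{f(p)}{\Delta_{D}(p)^{m}}.
  \]
  It is regular at $t=0$, so $m\,a(r,n)\leq e\leq rnk/(r+1)$, as desired.
 \end{proof}

\subsection{Proof of Theorem \ref{mainHilbert}}
 \begin{theorem}
  \label{theorem:hilbert}
  Assume $r\geq 2$ and $n\geq 2$.
  \begin{enumerate}
   \item
    If $n=h_{s}$ then the effective classes on $Y$ in the span of $H$ and $\delta$ generate the cone spanned by $\delta$ and $sH-\delta$.
    For every $n$, the infimum of their slopes lies between $(r!\,n)^{1/r}-r-1$ and $(r!\,n)^{1/r}$.
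    The lower bound also holds for the slope of every vector bundle satisfying interpolation.
   \item
    The infimum of the slopes of effective classes on $Y^{\circ}$ is $\sigma(r,n)$.
   \item
    If $r\geq 6$ and $n\gg 0$ then the second infimum is smaller than the first, and $Y\setminus Y^{\circ}$ contains a divisor.
  \end{enumerate}
 \end{theorem}
 \begin{proof}
  The discriminant of the universal family is a nonzero section of $2\delta$.
  If $n\leq h_{j}$ then $\mathcal{O}(j)$ satisfies interpolation, so $jH-\delta$ is effective.
  Conversely, suppose $kH-m\delta$ has a nonzero section $\psi$ on $Y$.
  Then $k\geq 0$ because $f_{\psi}\neq 0$.
  If $m>0$ then $k\geq m\,\tau(r,n)$ by Lemma \ref{lemma:principalComponent}.
  Together with Lemma \ref{lemma:initialDegree}(3), these facts prove (1).

  Assertion (2) is Lemma \ref{lemma:openLocus}.

  If $r\geq 6$ then $2^{r+2}<r!$.
  Therefore, for $n\gg 0$, Theorem \ref{theorem:bounds} gives
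  \[
   \sigma(r,n)\leq(2^{r+2}n)^{1/r}<(r!\,n)^{1/r}-r-1.
  \]
  By (1) and (2), some line bundle on $Y$ has a nonzero section on $Y^{\circ}$ but none on $Y$.
  Since $Y$ is normal, the complement of $Y^{\circ}$ must contain a divisor.
 \end{proof}

\end{document}
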